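\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal divisibility of the Casson invariant\\ for admissible $U(N)$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casson invariant of an admissible $U(N)$ bundle over a 3-manifold is the Euler characteristic of its instanton homology divided by $N$. For every rank and every first homology group, we find the largest integer that always divides this invariant, and we give a congruence for the quotient in terms of cup products and the linking form. The Klein-four congruence of Scaduto and Stoffregen is the mod 2 reduction of the rank 2 case. The proof rests on a formula for the invariant in terms of the Alexander polynomial.
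\end{abstract}

\section{Introduction}

Fix a closed, oriented and connected 3-manifold $Y$ and an integer $N\geq 2$. A $U(N)$ bundle $E$ over $Y$ is \emph{admissible} if there is a class $\phi\in H^1(Y;\Z)$, which we always take to be primitive, such that
\[
d=(c_1(E)\cup\phi)[Y]
\]
is coprime to $N$. Such a bundle has instanton homology $I^N_\ast(Y,E)$, constructed by Floer \cite{floer} for $N=2$ and by Kronheimer and Mrowka \cite{km} in general. Its Casson invariant is
\[
\lambda(Y,E)=\frac1N\,\chi\left[I^N_\ast(Y,E)\right].
\]
We use only the relative $\Z_2$-grading, so this number is defined up to sign.

Let $b_1(p)=\dim H^1(Y;\Z_p)$. For $x\in H^2(Y;\Z_2)$, let $v_Y(x)$ count the unordered triples $\{a,b,c\}$ in $H^1(Y;\Z_2)$ with $a+b+c=0$ and $ab+bc+ac=x$. When $x$ is not a cup-square, these are the Klein-four connections on the $SO(3)$ bundle with $w_2=x$. Extending work of Ruberman and Saveliev \cite{rs}, Scaduto and Stoffregen \cite{ss} proved that if $N=2$ and $b_1(2)\geq3$, then $2^{b_1(2)-3}$ divides $\lambda(Y,E)$ and
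\begin{equation}\label{eq:ss}
2^{3-b_1(2)}\lambda(Y,E)\equiv v_Y(w_2(E)) \mod 2.
\end{equation}

We sharpen this statement and extend it to all ranks. Write
\[
H_1(Y;\Z)=\Z_{e_1}\oplus\cdots\oplus\Z_{e_n},\qquad e_1\mid e_2\mid\cdots\mid e_n=0,\qquad n\geq 3,
\]
where $\Z_0=\Z$ and trivial summands are allowed. Set
\[
D=e_1e_2\cdots e_{n-3},\qquad m=e_{n-2}.
\]
Let $K\subset H_1(Y;\Z)$ be the kernel of $\phi$. Choose a symmetric integer matrix $P$ that presents $K$ and the linking form on its torsion, with respect to generators $x_1,\dots,x_r$. Choose a skew-symmetric integer matrix $Q$ such that
\begin{equation}\label{eq:Q}
(a\cup b\cup\phi)[Y]=\sum_{i,j}Q_{ij}\,a(x_i)\,b(x_j)\qquad\text{for all $q\geq 2$ and $a,b\in H^1(Y;\Z_q)$}.
\end{equation}
Such matrices exist, see Section \ref{sec:cong}. Define integers $\gamma_j$ by $\det(P+sQ)=\sum\gamma_js^{2j}$. Finally, formula (\ref{eq:nu}) below defines integer polynomials $\nu_N(C_0,\dots,C_{N-1})$, the first of which are
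\[
\nu_2=C_1,\qquad \nu_3=C_1^2+2C_0C_2,\qquad \nu_4=C_1^3+7C_0C_1C_2+5C_0^2C_3.
\]

\begin{theorem}\label{thm:main}
For every admissible $U(N)$ bundle $E$ over $Y$, the invariant $\lambda(Y,E)$ is divisible by $D^{N-1}$, and
\begin{equation}\label{eq:main}
\lambda(Y,E)\equiv\pm\,\nu_N(\gamma_0,\dots,\gamma_{N-1}) \mod mD^{N-1}.
\end{equation}
The divisibility is optimal: every finitely generated abelian group of positive rank is the first homology of some $Y$ with $\lambda(Y,E)=\pm D^{N-1}$ for all $N$ and all admissible $E$. For $N=2$ the modulus is optimal as well: every such group is the first homology of two manifolds, with isomorphic linking forms and cohomology rings, whose invariants are $0$ and $\pm mD$.
\end{theorem}

\noindent A congruence modulo $0$ is an equality. In particular, $p^{(N-1)(b_1(p)-3)}$ divides $\lambda(Y,E)$ for every prime $p$ with $b_1(p)\geq3$. The theorem is stronger than (\ref{eq:ss}) even for $N=p=2$. If $H_1(Y;\Z)=\Z\oplus\Z_8^4$, for instance, the results of \cite{ss} show that $8$ divides $\lambda(Y,E)$. Theorem \ref{thm:main} shows that $64$ does, and computes the residue modulo $512$ up to sign.

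\vspace{.25cm}
\noindent{\bf Klein-four connections in higher rank.}
Let $k(Y)$ be the dimension of the space of classes in $H^1(Y;\Z_2)$ with zero square. The reduction of $\phi$ is such a class, so we may define
\begin{equation}\label{eq:gbar}
\bar\gamma(s)=\det\Big((a,b)\mapsto (a^2b)[Y]+s\,(ab\phi)[Y]\ \text{ on }\ H^1(Y;\Z_2)/\langle\phi\rangle\Big)\in\Z_2[s].
\end{equation}
Write $\bar\gamma_j$ for the coefficient of $s^{2j}$.

\begin{theorem}\label{thm:klein}
Let $E$ be an admissible $U(N)$ bundle over $Y$, with $b_1(2)\geq3$. Then
\[
2^{(N-1)(3-b_1(2))}\lambda(Y,E)\equiv\nu_N(\bar\gamma_0,\dots,\bar\gamma_{N-1}) \mod 2,
\]
and $\bar\gamma_1\equiv v_Y(x)$ for every $x\in H^2(Y;\Z_2)$ that is not a cup-square. If $N\leq3$, or $k(Y)\geq2$, or $b_1(2)\leq4$, then the right-hand side is $v_Y(x)$ {\rm (mod 2)}.
\end{theorem}

\noindent The case $N=2$ is (\ref{eq:ss}), for which we obtain a new proof. Example 3 in Section \ref{sec:ex} shows that the last sentence can fail if none of its three conditions holds. Scaduto and Stoffregen also showed, using gauge theory, that the parity of $v_Y(x)$ is the same for all non-squares $x$ and is even when $k(Y)\geq4$. They left open the problem of proving this algebraically, and we do so in Section \ref{sec:klein}.

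\vspace{.25cm}
\noindent{\bf The Alexander polynomial, and relation to Lescop's invariant.}
Let $\Delta(t)$ be the order of the first homology of the infinite cyclic cover of $Y$ determined by $\phi$. When symmetrized it is defined up to sign, and we write
\begin{equation}\label{eq:conway}
\Delta(t)=\sum_{j\geq0}C_j\,z^{2j},\qquad z^2=t+t^{-1}-2.
\end{equation}
Give $C_j$ degree $1$ and \emph{weight} $j$. Section \ref{sec:fibered} defines integer polynomials $p_{N,d}(C_0,\dots,C_{N-1})$, homogeneous of degree $N-1$, which equal $\nu_N$ plus terms of weight less than $N-1$. The two theorems above are deduced from the following.

\begin{theorem}\label{thm:formula}
For every admissible $U(N)$ bundle $E$ over $Y$ we have
\[
\lambda(Y,E)=\pm\,p_{N,d}(C_0,\dots,C_{N-1}).
\]
\end{theorem}

\noindent If $b_1(Y)\geq2$ then $C_0=0$, and $C_1=\frac12\Delta''(1)$ is Lescop's invariant $\lambda_L(Y)$ up to sign, see \cite{lescop} and \cite[\S1]{kerler}. As $p_{N,d}(0,C_1,C_2,\dots)=C_1^{N-1}$, we obtain:

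\begin{corollary}\label{cor:lescop}
If $b_1(Y)\geq2$, then $\lambda(Y,E)=\pm\lambda_L(Y)^{N-1}$ for every admissible $U(N)$ bundle $E$.
\end{corollary}

Here is the idea of the proof of Theorem \ref{thm:formula}. Cutting $Y$ along two surfaces turns $\lambda(Y,E)$ into the trace of an operator on the cohomology of a moduli space of bundles over a surface. This operator is a rescaled limit of operators induced by diffeomorphisms, obtained by inserting high powers of Dehn twists. The Alexander polynomial is a rescaled limit in the same way. Because $p_{N,d}$ is homogeneous, the known formula for diffeomorphisms passes to the limit.

\vspace{.25cm}
\noindent{\bf Discussion.}
The polynomials $p_{N,d}$ and $\nu_N$ come from the work of Frohman \cite{frohman} and Boden and Nicas \cite{bn} on fibered knots. Frohman and Nicas \cite{fn} defined $SU(N)$ invariants of null-homologous knots in rational homology spheres by intersection theory, and expressed them through the Alexander polynomial. Their result is the representation-theoretic counterpart of the case $b_1(Y)=1$ of Theorem \ref{thm:formula}.

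For $N=2$, Theorem \ref{thm:formula} reads $\lambda(Y,E)=\pm\frac12\Delta''(1)$. This is the relation with Lescop's invariant studied by Poudel \cite{poudel}, in the form used in \cite{ss},\footnote{The arXiv version of \cite{poudel} restricts the bundle in the presence of 2-torsion, and has an extra factor $|\mathrm{Tor}\,H_1(Y;\Z)|$ when $b_1(Y)\geq2$. We do not use its results.} and Donaldson \cite{donaldson} derived such formulas from traces in a topological field theory. Given this relation, the rank 2 case of Theorem \ref{thm:main} needs only Sections \ref{sec:cong} and \ref{sec:ex}. The algebra there is in the spirit of Turaev's description of leading terms of torsions by cup products \cite[Ch.~III]{turaev2}.

For general $N$, Daemi, Iida and Scaduto \cite{dis} showed that the framed instanton homology of a rational homology sphere $Y_0$ has Euler characteristic $|H_1(Y_0;\Z)|^{N-1}$. This corresponds to $Y=Y_0\#T^3$ in Corollary \ref{cor:lescop}. The exponent $N-1$ is also what the physical arguments of Mari\~no and Moore \cite{mm} predict. We know of no earlier computation of $\chi[I^N_\ast(Y,E)]$ for all admissible pairs when $N\geq3$.

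Two points are left open. We do not determine the overall sign, and for $N\geq3$ we do not claim that the modulus in (\ref{eq:main}) is the largest possible.

\vspace{.25cm}
\noindent{\bf Outline.}
Section \ref{sec:split} sets up the splitting of $Y$, and Section \ref{sec:fibered} treats surface diffeomorphisms. Section \ref{sec:mainarg} proves Theorem \ref{thm:formula}, apart from the matter of perturbations and signs, which is dealt with in Section \ref{sec:signs}. Section \ref{sec:cong} establishes the divisibility and the congruence (\ref{eq:main}), and Section \ref{sec:klein} proves Theorem \ref{thm:klein}. The examples in Section \ref{sec:ex} give the optimality statements.

\section{Splitting an admissible bundle}\label{sec:split}

Choose a connected oriented surface $\Sigma\subset Y$ of genus $g\geq2$ dual to $\phi$. Cutting along it gives a cobordism from $\Sigma$ to itself, which can be built from $k$ handles of index 1 followed by $k$ handles of index 2. Let $\Sigma'$ be the middle level, oriented so as to be homologous to $\Sigma$. Then
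\[
Y=W_1\cup W_2,\qquad W_1\cap W_2=\Sigma\sqcup\Sigma',
\]
and each $W_j$ is a collar of $\Sigma$ with $k$ one-handles attached. Choose a diffeomorphism $W_1\to W_2$ that is the identity on $\Sigma$. Its restriction $f:\Sigma'\to\Sigma'$ preserves orientation. Let $b_1,\dots,b_k\subset\Sigma'$ be the belt circles of the handles of $W_1$, and let $a_1,\dots,a_k$ be dual curves. We write
\begin{equation}\label{eq:homsplit}
H_\ast(\Sigma')=H_\ast(\Sigma)\oplus\langle a_1,b_1,\dots,a_k,b_k\rangle.
\end{equation}
Here classes in the first summand are homologous in $W_1$ to the corresponding classes on $\Sigma$, and the one-dimensional ones are represented by curves missing the $b_i$.

Put $G=SU(N)$ and fix a connection on $\det E$. All connections on $E$ will induce this one, and all gauge transformations will have determinant 1. For $U\subset Y$, let $\M(U)$ be the moduli space of projectively flat connections on $E|_U$. Set
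\[
M=\M(\Sigma),\qquad M'=\M(\Sigma'),\qquad L_j=\M(W_j).
\]
The bundle $E$ has degree $d$ on both surfaces. So all of these connections are irreducible, and $M$ and $M'$ are closed connected symplectic manifolds \cite{ab}.

We regard holonomies as elements of $G$ by lifting the adjoint $PU(N)$ bundle to $G$ over the loops in question. Since $W_j$ retracts onto the wedge of $\Sigma$ with $k$ circles, restriction $L_j\to M$ is a fiber bundle with fiber $G^k$ and structure group $PU(N)$, acting by conjugation. Thus $L_j$ is closed, connected and orientable. For the same reason,
\begin{equation}\label{eq:unobs}
H^i(W_j;\ad A)=0\quad\text{for $i\neq1$ and $[A]\in L_j$}.
\end{equation}

On the other side, $W_1$ is obtained from a collar of $\Sigma'$ by attaching 2-handles along the $b_i$. Choose lifts that extend over their cores. Then restriction identifies $L_1$ with the locus in $M'$ where the holonomy around each $b_i$ is $1$. This locus is cut out transversely. Indeed, the derivative of the holonomy is the coboundary map $H^1(\Sigma';\ad A)\to H^2(W_1,\Sigma';\ad A)$, which is onto by (\ref{eq:unobs}).

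The manifolds $L_1$ and $L_2$ have half the dimension of $M\times M'$, in which they lie.

\begin{prop}\label{prop:taubes}
We have $\lambda(Y,E)=\pm\,L_1\cdot L_2$.
\end{prop}

\noindent The proof is postponed to Section \ref{sec:signs}.

\section{Surface diffeomorphisms}\label{sec:fibered}

In this section $\Sigma$ is any closed connected oriented surface of genus $g\geq1$, with a $U(N)$ bundle of degree $d$ coprime to $N$ and moduli space $M$. There is a universal $PU(N)$ bundle over $M\times\Sigma$, with rational Chern classes $c_2,\dots,c_N$. For $y\in H_\ast(\Sigma)$, let $\mu_r(y)$ be the slant product of $c_r$ with $y$. These classes generate $H^\ast(M;\Q)$ \cite[\S9]{ab}. Thus $H^\ast(M;\Q)$ is a quotient of the free graded-commutative algebra $\A(\Sigma)$ on the $\mu_r(y)$, where $2\leq r\leq N$ and $y$ runs over a basis.

An orientation-preserving diffeomorphism $f$ of $\Sigma$, once lifted to the adjoint bundle, induces a symplectomorphism of $M$. Its action on $H^\ast(M;\Q)$, also written $f$, is $\mu_r(y)\mapsto\mu_r(f_\ast y)$. We write $\str$ for the alternating sum of traces. Put
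\[
\Delta_f(t)=t^{-g}\det(1-tf_\ast|H_1(\Sigma)).
\]

Given a Laurent polynomial $\Delta$, define
\begin{gather*}
F_n=\frac{t^{n^2}\,\Delta(t)\Delta(t^3)\cdots\Delta(t^{2n-1})}{(1-t^2)^2(1-t^4)^2\cdots(1-t^{2n-2})^2(1-t^{2n})},\\
\Lambda_{N,d}=\frac1{F_1}\sum_{n_1+\dots+n_l=N}(-1)^{l-1}F_{n_1}\cdots F_{n_l}\prod_{j=1}^{l-1}\frac{t^{2(n_j+n_{j+1})\{(n_1+\dots+n_j)d/N\}}}{1-t^{2(n_j+n_{j+1})}}.
\end{gather*}
The sum is over all ordered tuples of positive integers with sum $N$, and braces denote the fractional part. The following is Frohman's equivariant form of the Atiyah--Bott recursion, solved by Zagier's formula as in \cite{bn}.

\begin{theorem}[\cite{frohman,zagier,bn}]\label{thm:fz}
With $\Delta=\Delta_f$ we have
\[
\sum_i(-t)^i\operatorname{tr}\big(f|H^i(M;\Q)\big)=t^{(N^2-1)(g-1)}\Lambda_{N,d}.
\]
\end{theorem}

Now let $\Delta$ be given by (\ref{eq:conway}) with indeterminate coefficients, and set $t=e^u$. Define $p_{N,d}$ to be the constant term of the Laurent expansion of $\Lambda_{N,d}$ in $u$. Letting $t\to1$ in Theorem \ref{thm:fz} gives
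\begin{equation}\label{eq:lef}
\str(f)=p_{N,d}(C_0,C_1,\dots)\qquad\text{when }\Delta_f=\sum C_jz^{2j}.
\end{equation}
These polynomials are studied in detail in \cite{bn}. We include proofs of the properties that we need.

\begin{prop}\label{prop:poly}
The polynomial $p_{N,d}$ has integer coefficients, is homogeneous of degree $N-1$, and has no terms of weight greater than $N-1$. Its part of weight $N-1$ is independent of $d$. With $C(s)=\sum C_js^{2j}$, this part is
\begin{equation}\label{eq:nu}
\nu_N=4^{1-N}\,[s^{2N-2}]\ \frac1{C(s)}\sum_{n_1+\dots+n_l=N}\frac{(-1)^{l-1}}{\prod_{j<l}(n_j+n_{j+1})}\prod_{j=1}^l\frac{C(s)C(3s)\cdots C((2n_j-1)s)}{n_j!\,(n_j-1)!},
\end{equation}
where $[s^i]$ extracts the coefficient of $s^i$. Both $p_{N,d}$ and $\nu_N$ reduce to $C_1^{N-1}$ if $C_0=0$, and also if $C_j=0$ for all $j\geq2$.
\end{prop}

\begin{proof}
Every $F_n$ contains the factor $\Delta(t)$. So each term of $\Lambda_{N,d}$ is a product of $N-1$ factors $\Delta(e^{au})$ and a function of $u$ alone. The latter has a pole of order
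\[
\textstyle\sum_j(2n_j-1)+(l-1)-1=2N-2.
\]
In $\Delta(e^{au})$, the variable $C_j$ is multiplied by $(au)^{2j}$ plus higher order terms. This proves homogeneity and the bound on the weight. Only leading terms contribute in weight $N-1$, and they give (\ref{eq:nu}).

For integrality, note that the kernel of $\A(\Sigma)\to H^\ast(M;\Q)$ is preserved by $Sp(2g,\Z)$. By Zariski density, $H^\ast(M;\C)$ is then a graded algebraic representation of $Sp(2g,\C)$. Hence $\str(f)$ is a Weyl-invariant integer Laurent polynomial in the eigenvalues $\xi_i^{\pm1}$ of $f_\ast$. Equivalently, it is an integer symmetric polynomial in the numbers $2-\xi_i-\xi_i^{-1}$. Since
\[
\Delta_f=\prod_{i=1}^g\big(z^2+2-\xi_i-\xi_i^{-1}\big),
\]
it is an integer polynomial in $C_0,\dots,C_{g-1}$. These functions on $Sp(2g,\Z)$ are algebraically independent. Comparing with (\ref{eq:lef}) for $g=N$ shows that $p_{N,d}$ has integer coefficients.

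When $g=1$ the space $M$ is a point, so $p_{N,d}(C_0,1,0,\dots)=1$ for every integer $C_0$. By homogeneity, $p_{N,d}(C_0,C_1,0,\dots)=C_1^{N-1}$. Lastly, $C_1^{N-1}$ is the only monomial of degree $N-1$ and weight at most $N-1$ that does not involve $C_0$.
\end{proof}

\section{The argument modulo perturbations and signs}\label{sec:mainarg}

We return to the notation of Section \ref{sec:split} and prove that
\begin{equation}\label{eq:goal}
L_1\cdot L_2=\pm\,p_{N,d}(C_0,\dots,C_{N-1}).
\end{equation}
Together with Proposition \ref{prop:taubes}, this is Theorem \ref{thm:formula}. Let $T$ be the product of the Dehn twists about the $b_i$. With suitable orientations, $T_\ast$ sends $a_i$ to $a_i+b_i$, and it fixes the $b_i$ and the first summand in (\ref{eq:homsplit}).

\begin{lemma}\label{lem:alex}
We have $\lim_{\ell\to\infty}\ell^{-k}\Delta_{fT^\ell}=\pm\Delta$.
\end{lemma}

\begin{proof}
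We have $\det(1-tf_\ast T_\ast^\ell)=\det(T_\ast^{-\ell}-tf_\ast)$. The columns of the second matrix are
\[
y-tf_\ast y,\qquad b_i-tf_\ast b_i,\qquad a_i-\ell b_i-tf_\ast a_i,
\]
with $y$ running over a basis of $H_1(\Sigma)$. Divide the last $k$ columns by $\ell$ and let $\ell\to\infty$. Up to sign and a power of $t$, the limit is the determinant with columns $y-tf_\ast y$, $f_\ast b_i$ and $b_i$.

The classes $b_i$ and $f_\ast b_i$ generate the kernels of the surjections from $H_1(\Sigma')$ to $H_1(W_1)$ and $H_1(W_2)$. A class $y$ on $\Sigma$ is homologous to $y\in H_1(\Sigma')$ in $W_1$, and to $f_\ast y$ in $W_2$. By Mayer--Vietoris, the columns above are therefore a complete set of relations presenting the first homology of the infinite cyclic cover as a quotient of $H_1(\Sigma')[t^{\pm1}]$. A limit of symmetric polynomials is symmetric, so the limit is $\pm\Delta$.
\end{proof}

\begin{lemma}\label{lem:trace}
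We have $L_1\cdot L_2=\pm\lim_{\ell\to\infty}\ell^{-k(N-1)}\str\big(fT^\ell\,|\,H^\ast(M';\Q)\big)$.
\end{lemma}

\begin{proof}
Put $\alpha_{ri}=\mu_r(a_i)$ and $\beta_{ri}=\mu_r(b_i)$. Let $\alpha$ and $\beta$ be the products of all $k(N-1)$ classes of each kind, taken in the same order. By (\ref{eq:homsplit}), $\A(\Sigma')$ is the tensor product of $\A(\Sigma)$ with the exterior algebra on the $\alpha_{ri}$ and $\beta_{ri}$. For $x\in\A(\Sigma')$, let $x_0\in\A(\Sigma)$ be the coefficient of the monomial $\alpha$. Since $T^\ell$ replaces $\alpha_{ri}$ by $\alpha_{ri}+\ell\beta_{ri}$, the limit
\[
\Theta=\lim_{\ell\to\infty}\ell^{-k(N-1)}T^\ell
\]
exists on $H^\ast(M';\Q)$, and $\Theta x=x_0\beta$.

The universal bundle extends over $L_1\times W_1$. So on $L_1$ the classes $\beta_{ri}$ vanish, and the classes in $\A(\Sigma)$ are pulled back from $M$. The $\alpha_{ri}$ restrict to exterior generators of the cohomology of the fiber $G^k$. Fiber integration sends $\alpha$ to a number $\kappa\neq0$. It kills every other monomial in the $\alpha_{ri}$, for degree reasons.

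We claim that $\beta$ is $\pm\kappa$ times the Poincar\'e dual of $L_1$ in $M'$. By Leray--Hirsch, $H^\ast_{PU(N)}(G^k;\Q)$ is an exterior algebra over $H^\ast(BPU(N);\Q)$ on odd classes $\psi_{ri}$, the slant products of the universal Chern classes with the $k$ loops. These classes vanish at the fixed point $1\in G^k$. The equivariant dual of that point is therefore annihilated by every $\psi_{ri}$. It has degree $\dim G^k$, so it is $\pm\kappa^{-1}\prod\psi_{ri}$. Now pull back by the holonomy around the $b_i$, which cuts out $L_1$ transversely and takes $\psi_{ri}$ to $\beta_{ri}$. This proves the claim.

Consequently, for homogeneous $x,y\in\A(\Sigma')$,
\begin{equation}\label{eq:pair1}
\int_{M'}y\cdot\Theta x=\pm\kappa\int_{L_1}y\,x_0=\pm\kappa^2(-1)^{|\alpha||x_0|}\int_My_0x_0.
\end{equation}
Here and below, the signs $\pm$ do not depend on $x$ or $y$.

Let $Z=L_1\times_ML_2$. This is a $G^k\times G^k$ bundle over $M$, of the same dimension as $M'$, with two restriction maps $\iota_1,\iota_2:Z\to M'$. Up to sign, $L_1\cdot L_2$ is their coincidence number. By the Lefschetz coincidence formula it equals $\pm\str\Psi$, where $\Psi$ is defined by
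\[
\int_{M'}y\cdot\Psi x=\int_Z\iota_2^\ast y\cdot\iota_1^\ast x.
\]
By the definition of $f$, the classes $f\alpha_{ri}$, $f\beta_{ri}$ and $f\A(\Sigma)$ restrict to $L_2$ just as $\alpha_{ri}$, $\beta_{ri}$ and $\A(\Sigma)$ restrict to $L_1$. Integrating over the fibers of $Z$ gives
\begin{equation}\label{eq:pair2}
\int_{M'}fy\cdot\Psi x=\pm\kappa^2(-1)^{|\alpha||x_0|}\int_My_0x_0.
\end{equation}
Since $f$ preserves the intersection pairing of $M'$, equations (\ref{eq:pair1}) and (\ref{eq:pair2}) show that $\Psi=\pm f\Theta$. The lemma follows.
\end{proof}

Now apply (\ref{eq:lef}) to $fT^\ell$. By homogeneity, $\ell^{-k(N-1)}\str(fT^\ell)$ is the value of $p_{N,d}$ on the coefficients of $\ell^{-k}\Delta_{fT^\ell}$. Letting $\ell\to\infty$ and using the two lemmas proves (\ref{eq:goal}).

\section{Including perturbations and signs}\label{sec:signs}

Here we prove Proposition \ref{prop:taubes}. Comparisons of this kind go back to Taubes \cite{taubes}. For the present setting, see Dostoglou and Salamon \cite{ds} and Duncan \cite{duncan}, where spectral flow is compared with a Maslov index. We need only parities, and for these a Mayer--Vietoris argument suffices.

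Thicken $W_j$ slightly to $U_j$, so that $U_{12}=U_1\cap U_2$ is a closed collar of $\Sigma\sqcup\Sigma'$. For a holonomy perturbation $h$, let $\M^h$ be the moduli space of solutions on $Y$ to
\begin{equation}\label{eq:pert}
F^0_A+\ast\nabla h(A)=0,
\end{equation}
where $F_A^0$ is the trace-free curvature. We use the analytic properties of these perturbations from \cite[\S3]{km}. When $\M^h$ is non-degenerate, $\chi[I^N_\ast(Y,E)]$ is a signed count of its points. The relative sign of two points is the parity of the spectral flow of the extended Hessian between them.

We may take $h$ to be small and supported in $Y\setminus U_2$. Indeed, for $[A]\in\M(Y)$, excision, duality and (\ref{eq:unobs}) give $H^1(Y,W_1;\ad A)=0$. Hence $H^1(Y;\ad A)$ injects into $H^1(W_1;\ad A)$, and its elements are detected by invariant functions of holonomies along loops in $Y\setminus U_2$. By compactness, finitely many of the resulting perturbations suffice for all $[A]$. By Sard's theorem, a small generic combination $h$ of them makes $\M^h$ non-degenerate.

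Let $L_1^h$ be the moduli space of solutions to (\ref{eq:pert}) on $U_1$ that are close to $L_1$. For small $h$, it is a smooth deformation of $L_1$. To see this, fix $[A]\in L_1$ and project (\ref{eq:pert}) onto the $d_A$-closed 2-forms. By (\ref{eq:unobs}), the projected equation has surjective linearization. Near $A$ it is equivalent to (\ref{eq:pert}), because the left side of (\ref{eq:pert}) satisfies the Bianchi identity. So the implicit function theorem applies. In particular, $L_1^h$ is connected and orientable, and the restriction map $L_1^h\to M\times M'$ is homotopic to the inclusion of $L_1$.

For small $h$, compactness ensures that every point of $\M^h$ restricts to a point of $L_1^h$. Thus we have a map
\begin{equation}\label{eq:glue}
\M^h\longrightarrow L_1^h\times_{M\times M'}L_2.
\end{equation}
The gauge groups of $U_1$, $U_2$ and $U_{12}$ are connected, since these spaces retract to 2-complexes and $G$ is 2-connected. So a pair on the right can be glued using any isomorphism over $U_{12}$. These isomorphisms form a torsor for $\Z_N\times\Z_N$, and the stabilizers of the two pieces act through the diagonal. Hence (\ref{eq:glue}) is onto, and each fiber has $N$ points. Proposition \ref{prop:taubes} now follows from the next lemma.

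\begin{lemma}
The intersection in (\ref{eq:glue}) is transverse. The relative sign of two points of $\M^h$ is the product of the intersection signs of their images.
\end{lemma}

\begin{proof}
Fix a large integer $\sigma$. For $U$ equal to $Y$, $U_1$, $U_2$ or $U_{12}$, let $C^i(U)$ be the space of $L^2_{\sigma-i}$ forms of degree $i$ with values in $\mathfrak{su}(E)$. No boundary conditions are imposed. A connection $A$ on $U$ gives the degree one operator
\[
\partial_A=\big(d_A,\ d_A+\ast\Hess h(A),\ d_A\big)
\]
on $C(U)$, where the Hessian term is absent on $U_2$ and $U_{12}$. Changing $A$ changes $\partial_A$ by a compact operator. If $A$ solves (\ref{eq:pert}), then $\partial_A$ is a differential with finite-dimensional cohomology.

For solutions representing points of $L_1^h$, $L_2$ and $M\times M'$, the cohomology lies in degree 1 and is the tangent space. For $L_1^h$ this follows from (\ref{eq:unobs}) and the smallness of $h$. There is an exact sequence
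\[
0\to C(Y)\to C(U_1)\oplus C(U_2)\xrightarrow{\ \rho\ }C(U_{12})\to0
\]
whose maps do not depend on $A$ and commute with $\partial_A$. At a point of $\M^h$ the complex $C(Y)$ is acyclic, so $\rho$ induces an isomorphism on $H^1$. This is transversality.

To compare signs, consider a path $\partial_t$ of degree one operators on a graded Hilbert space, each a compact perturbation of a bounded differential with finite-dimensional cohomology. Suppose its ends are acyclic differentials. Then $\partial_t+\partial_t^\ast$, from even to odd degrees, is a path of Fredholm operators with invertible ends. Transporting an orientation of the determinant line along it gives a sign. This sign is invariant under homotopy through such paths. In particular it does not depend on the inner product, which may vary with $t$. It is multiplicative for block triangular paths, since the off-diagonal block can be scaled to zero. Let $A$ and $A'$ represent points of $\M^h$, and let $\epsilon$ be the sign of the linear path from $\partial_A$ to $\partial_{A'}$ on $C(Y)$.

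\emph{Step 1: $\epsilon$ is the relative sign in Floer homology.} Let $\partial_t^\dagger$ be the formal $L^2$ adjoint, and put
\[
J_t=(1+\partial_t\partial_t^\dagger+\partial_t^\dagger\partial_t)^{1/2}.
\]
Give $C^i(Y)$ the inner product for which $J_t^{\sigma-i}$ is an isometry onto $L^2$. Under these isometries, $\partial_t+\partial_t^\ast$ becomes $(\partial_t+\partial_t^\dagger)J_t^{-1}$ plus a compact operator, because $J_t$ has scalar leading symbol. The compact term vanishes at the ends, where $J_t$ commutes with $\partial_t$. Up to fixed isomorphisms given by the Hodge star, $\partial_t+\partial_t^\dagger$ is the extended Hessian. For a self-adjoint path, orientation transport is the parity of the spectral flow.

\emph{Step 2: passing to the mapping cone.} Let $\hat C=C(U_1)\oplus C(U_2)\oplus C(U_{12})[-1]$ be the cone of $\rho$. It contains $C(Y)$, and the quotient is the cone of the identity map of $C(U_{12})$. On this quotient the path has sign $+1$: scaling $\partial_t$ to zero keeps the ends acyclic and makes the path constant. So the path on $\hat C$ has sign $\epsilon$.

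\emph{Step 3: decoupling.} On $\hat C$ we may use three unrelated connections on $U_1$, $U_2$ and $U_{12}$, and replace $\rho$ by $\tau\rho$ with $0\leq\tau\leq1$. All of these operators are of the allowed kind, and the parameters form a convex set. We may therefore compute $\epsilon$ along the following path. First decrease $\tau$ to $0$ at $A$. Next move the three restrictions of $A$ to those of $A'$ through solutions on the three pieces. This is possible because $L_1^h$, $L_2$, $M\times M'$ and the gauge groups are connected. Finally increase $\tau$ to $1$ at $A'$.

The operators along this path are invertible whenever $\tau>0$. On the middle segment the cohomology has constant rank. It is $TL_1^h\oplus TL_2$ in degree 1 and $T(M\times M')$ in degree 2, so orientations of these manifolds orient the determinant line along the whole segment. At either end of the segment, the orientation coming from small $\tau>0$ is the one given by the isomorphism
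\[
\rho_\ast:TL_1^h\oplus TL_2\to T(M\times M').
\]
Hence $\epsilon$ is the product of the signs of these two isomorphisms, as required.
\end{proof}

\section{Establishing the congruence}\label{sec:cong}

Since $\Omega_3(S^1)=0$, the usual handle trading argument shows that $Y$ bounds a 4-manifold $X$ obtained from $S^1\times B^3$ by attaching 2-handles along a null-homotopic framed link, with $\phi$ the restriction of a generator of $H^1(X;\Z)$. Let $P(t)$ be the equivariant linking matrix of the link. It satisfies $P(t)^T=P(t^{-1})$ and presents the first homology of the infinite cyclic cover, so $\Delta=\pm\det P(t)$. The matrix $P(1)$ presents $K$ and its linking form, with the meridians $x_i$ as generators.

\begin{lemma}\label{lem:cup}
One of the skew-symmetric matrices $\pm P'(1)$ satisfies (\ref{eq:Q}).
\end{lemma}

\begin{proof}
Let $R=\Z_q[t]/(t-1)^2$, viewed as a local system by means of $\phi$. Up to sign, the connecting map of $0\to\Z_q\to R\to\Z_q\to0$ is cup product with $\phi$. In dual bases given by the handles, $H^2(X,Y;R)\to H^2(X;R)$ is the map $P(t):R^r\to R^r$.

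A class $a\in H^1(Y;\Z_q)$ has coboundary $\mathbf a=(a(x_i))$ in $H^2(X,Y;\Z_q)=\Z_q^r$, and $P(1)\mathbf a=0$. Viewing $\mathbf a$ in $R^r$, we have $P(t)\mathbf a=(t-1)P'(1)\mathbf a$. A diagram chase then shows that $\phi\cup a$ is, up to sign, the restriction to $Y$ of $P'(1)\mathbf a\in H^2(X;\Z_q)$. Pairing this with $b$ on $Y$ is the same as pairing with the coboundary of $b$ on $X$. We obtain $\pm\mathbf b^TP'(1)\mathbf a$, with a universal sign.
\end{proof}

The sign of $Q$ does not affect the $\gamma_j$, so we ignore it. Define
\[
D_j=e_1e_2\cdots e_{n-1-j}\quad(j\geq0),\qquad D_{-1}=0,
\]
where an empty product is $1$. For $j\geq0$, this is the greatest common divisor of the minors of size $r-j$ in any $r\times r$ presentation matrix of $K$. Note that $D_2=D$ and $D_1=mD$.

\begin{lemma}\label{lem:minors}
For any choice of $P$ and $Q$ as in the introduction, $D_{2j}$ divides $C_j$ and $\gamma_j$. Moreover, there is a sign independent of $j$ such that $C_j\equiv\pm\gamma_j \pmod{D_{2j-1}}$.
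\end{lemma}

\begin{proof}
Consider any matrix $P+sQ+O(s^2)$ over $\Z[[s]]$, and expand its determinant multilinearly in the columns. A term in which exactly $i$ columns do not come from $P$ is divisible by $D_i$. Hence the coefficient of $s^j$ is divisible by $D_j$, and modulo $D_{j-1}$ it does not depend on the $O(s^2)$ terms.

Apply this to $P(1+s)$. Since $z^2=s^2/(1+s)$, the coefficient of $s^{2j}$ in $\Delta(1+s)$ is $C_j$ plus an integer combination of $C_0,\dots,C_{j-1}$. By induction on $j$, the lemma holds for $P=P(1)$ and $Q=P'(1)$.

It remains to show that the residues of the $\gamma_j$ modulo $D_{2j-1}$ are independent of choices, up to a common sign. First fix $P$. Elements of $K\otimes K$ are detected by pairs of homomorphisms $K\to\Z_q$, and these homomorphisms extend to $H_1(Y;\Z)$. So two solutions $Q$ and $Q'$ of (\ref{eq:Q}) have the same image in $K\otimes K$. That is, $Q'-Q=SP+PS'$ for some integer matrices $S$ and $S'$. Then
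\[
(1+sS)(P+sQ)(1+sS')=P+sQ'+O(s^2).
\]
Multiplication by a series $1+O(s)$ changes the coefficient of $s^j$ in $\det(P+sQ)$ by a multiple of $D_{j-1}$. By the first paragraph, $Q$ and $Q'$ give the same residues.

Finally we use the stable classification of lattices, see \cite[Thm.~4.1]{durfee} and \cite[\S3]{dm}. It says that an isomorphism between the cokernels of two symmetric integer matrices which preserves the linking forms is induced by a congruence, after unimodular blocks are added to both. Adding a unimodular block to $P$ and a zero block to $Q$ changes $\det(P+sQ)$ at most by a sign. A simultaneous congruence does not change it.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{thm:main}]
Because $e_i$ divides $e_{i+1}$, we have
\[
D_{j+1}\mid D_j,\qquad D_{i+1}D_{j-1}\mid D_iD_j\quad\text{for }0\leq i<j.
\]
Consider a product $D_{j_1}\cdots D_{j_{N-1}}$ with non-negative indices. Raising an index, or moving two indices towards each other, replaces it by a divisor. So the product is divisible by $D_2^{N-1}=D^{N-1}$ if $\sum j_i\leq2N-2$. It is divisible by $D_1D_2^{N-2}=mD^{N-1}$ if $\sum j_i\leq2N-3$.

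By Theorem \ref{thm:formula} and Proposition \ref{prop:poly}, $\lambda(Y,E)$ is an integer combination of monomials in the $C_j$ of degree $N-1$ and weight at most $N-1$. By Lemma \ref{lem:minors}, each of these is divisible by $D^{N-1}$, and those of weight less than $N-1$ are divisible by $mD^{N-1}$. In the remaining monomials, replacing each $C_j$ by $\pm\gamma_j$ introduces errors divisible by products with $\sum j_i\leq 2N-3$. (There is no error for $j=0$.) This proves (\ref{eq:main}).
\end{proof}

\section{Klein-four connections}\label{sec:klein}

Let $V=H^1(Y;\Z_2)$. We identify $H^2(Y;\Z_2)$ with $V^\ast$, and triple products with their values on $[Y]$. The only property of the cohomology ring that we use in the next proposition is Postnikov's identity $a^2b=ab^2$. It implies that $a\mapsto a^3$ is linear. It also implies that $x\in V^\ast$ is a non-square exactly when $x\phi=1$ for some $\phi\in V$ with $\phi^2=0$. Formula (\ref{eq:gbar}) makes sense for any such $\phi$, with no assumption on $b_1(Y)$.

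\begin{prop}\label{prop:klein}
If $\phi\in V$ and $x\in V^\ast$ satisfy $\phi^2=0$ and $x\phi=1$, then $v_Y(x)\equiv\bar\gamma_1 \pmod 2$.
\end{prop}

\begin{proof}
Since $x$ is not a square, any solution of $a^2+ab+b^2=x$ has $a$ and $b$ linearly independent. So there are $6v_Y(x)$ ordered solutions $(a,b)$. For each $a\in V$ consider the symmetric form
\[
S_a(b,c)=b^2c+abc,
\]
whose radical contains $a$. For fixed $a\neq0$, the equation for $b$ is $S_a(b,\cdot)=x+a^2$. The number of solutions is divisible by 4 unless the radical is $\langle a\rangle$. In that case there are two solutions if $xa+a^3=0$, and none otherwise. The set $W=\{a: xa+a^3=0\}$ is a hyperplane complementary to $\phi$. Reducing the count modulo 4 and dividing by 2, we get
\begin{equation}\label{eq:count}
v_Y(x)\equiv\sum_{0\neq a\in W}\det\big(S_a\text{ on }V/\langle a\rangle\big)\mod 2.
\end{equation}

For $a\in W$, extend the form $(b,c)\mapsto S_a(b,c)+s\,\phi bc$ bilinearly over $\Z_2[s]$. Its radical contains $a+s\phi$, because $\phi^2=0$. Let $\delta(a,s)$ be the determinant of its restriction to $W$. Then $\delta(0,s)=\bar\gamma(s)$.

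If $a\neq0$, choose a basis of $W$ containing $a$. Modulo the radical, $a$ is equal to $s\phi$. So $\delta(a,s)$ is $s^2$ times the determinant in the basis where $a$ is replaced by $\phi$. This new basis spans a complement of $a$ in $V$. Hence $[s^2]\delta(a,s)$ is the term indexed by $a$ in (\ref{eq:count}).

On the other hand, $\delta$ is a polynomial of total degree at most $\dim W$ in $s$ and the coordinates of $a$. So $[s^2]\delta(a,s)$ has degree less than $\dim W$ in $a$, and its sum over all $a\in W$ is zero. This says that $v_Y(x)+\bar\gamma_1\equiv0$.
\end{proof}

\begin{corollary}[{\cite[Thm.~2]{ss}}]\label{cor:ss2}
The parity of $v_Y(x)$ is the same for all non-squares $x$. It is even if $k(Y)\geq4$.
\end{corollary}

\begin{proof}
Two non-squares restrict to non-zero functionals on the space of classes with zero square. Over $\Z_2$, two such functionals take the value $1$ on a common $\phi$, and Proposition \ref{prop:klein} applies to both. The form $a^2b$ on $V/\langle\phi\rangle$ has a radical of dimension $k(Y)-1$, so $s^{k(Y)-1}$ divides $\bar\gamma(s)$.
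\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
Write $b=b_1(2)$. The space $V/\langle\phi\rangle=\mathrm{Hom}(K,\Z_2)$ is the kernel of $P$ modulo 2. After an integral change of basis, this kernel is spanned by the last $b-1$ basis vectors, and
\[
P=\begin{pmatrix}P_0&2B\\2B^T&2P_1\end{pmatrix},\qquad \det P_0\text{ odd}.
\]
By the relation between cup-squares and the linking form \cite{turaev1}, the reduction of $P_1$ is the matrix of the form $(a,a')\mapsto a^2a'$. By (\ref{eq:Q}), the corresponding block $Q_1$ of $Q$ reduces to the matrix of $(a,a')\mapsto aa'\phi$.

Divide the last $b-1$ rows of $P+2sQ$ by 2. Modulo 2 the result is block triangular, with diagonal blocks $P_0$ and $P_1+sQ_1$. Therefore the numbers $2^{1-b}4^j\gamma_j$ are integers that reduce to the $\bar\gamma_j$. Since $\nu_N$ has degree $N-1$ and weight $N-1$, its value on these integers is $2^{(N-1)(3-b)}\nu_N(\gamma_0,\dots,\gamma_{N-1})$. As $b\geq3$, the number $m$ is even and $2^{b-3}$ divides $D$. The congruence of the theorem now follows from (\ref{eq:main}).

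The identity $\bar\gamma_1\equiv v_Y(x)$ follows from Proposition \ref{prop:klein} and Corollary \ref{cor:ss2}. If $k(Y)\geq2$ then $\bar\gamma_0=0$. If $b\leq4$ then $\bar\gamma_j=0$ for $j\geq2$. In both cases Proposition \ref{prop:poly} gives $\nu_N\equiv\bar\gamma_1^{N-1}=\bar\gamma_1$. For $N\leq3$ the same holds by the formulas for $\nu_2$ and $\nu_3$.
\end{proof}

\section{Examples and optimality}\label{sec:ex}

Every matrix $P(t)$ over $\Z[t^{\pm1}]$ with $P(t)^T=P(t^{-1})$ arises from a link as in Section \ref{sec:cong}. To construct one, start with an unlink in a ball, add clasps that wind around $S^1\times S^2$, and adjust the framings. Fix a group $\Z_{e_1}\oplus\dots\oplus\Z_{e_n}$ as in the introduction. The first two examples have this group as first homology, and they complete the proof of Theorem \ref{thm:main}.

\vspace{.25cm}
\noindent{\bf Example 1.} Take
\[
P(t)=\operatorname{diag}(e_1,\dots,e_{n-3})\oplus\begin{pmatrix}m&t-1\\t^{-1}-1&e_{n-1}\end{pmatrix}.
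\]
This is realized by $(0,m,e_{n-1})$ surgery on the Borromean rings, connect summed with surgeries on unknots. We have $\Delta=\pm D(me_{n-1}+z^2)$. By Theorem \ref{thm:formula} and Proposition \ref{prop:poly}, $\lambda(Y,E)=\pm D^{N-1}$ whenever $d$ is coprime to $N$. This covers every admissible bundle if $b_1(Y)=1$, since $\phi$ is then unique up to sign. If $b_1(Y)\geq2$, Corollary \ref{cor:lescop} shows that all admissible bundles give the same value.

\vspace{.25cm}
\noindent{\bf Example 2.} Let $Y_0$ come from the unlink, with $P(t)=\operatorname{diag}(e_1,\dots,e_{n-1})$. Obtain $Y_1$ by one crossing change of the last component with itself, chosen so that the last entry becomes $e_{n-1}+z^2$. The two manifolds differ by $\pm1$ surgery on a null-homologous knot. So they have isomorphic linking forms and cohomology rings, with all coefficients $\Z_q$ \cite{cgo}. Their values of $C_1$ are $0$ and $\pm mD$, and these are their invariants in rank 2.

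\vspace{.25cm}
\noindent{\bf Example 3.} Let $P(t)$ be the tridiagonal $4\times4$ matrix with $2$ on the diagonal, $t-1$ above it, and $t^{-1}-1$ below it. Then $H_1(Y;\Z)=\Z\oplus\Z_2^4$, so $b_1(2)=5$ and $k(Y)=1$. We compute
\[
\det(P+sQ)=16+12s^2+s^4,\qquad\bar\gamma(s)=1+s^2+s^4.
\]
Hence $v_Y(x)$ is odd for every non-square $x$. But $\nu_4(1,1,1,0)=8$, so $2^{-6}\lambda(Y,E)$ is even for every admissible $U(4)$ bundle $E$. In rank 4, the parity of the normalized invariant is therefore still determined by the mod 2 cohomology ring and $\phi$, but it need not be the parity of the Klein-four count.

\end{document}
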